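\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{setup}[thm]{Setup}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
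\newcommand{\cT}{\mathcal{T}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A converse to the Drinfeld--Sokolov construction]{A converse to the Drinfeld--Sokolov construction for classical affine W-algebras and W-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a semisimple Lie algebra or a basic simple Lie superalgebra, and let $f$ be a distinguished nilpotent element. We prove that every integrable hierarchy on $\WW(\g,f)$ with non-degenerate linear part is a generalized Drinfeld--Sokolov hierarchy. No Lax operator and no second Poisson bracket is assumed. From the commuting Hamiltonians alone we recover one more vertex of the Dynkin diagram, an affine Lie superalgebra and a semisimple element $\Lambda$. For principal W-algebras of Lie algebras, this shows that the list of Drinfeld and Sokolov contains all non-degenerate hierarchies, in every rank and every order.
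\end{abstract}

\maketitle

\section{Introduction}

Drinfeld and Sokolov (\cite{DS}) attached an integrable hierarchy to each affine Kac--Moody algebra with a marked vertex. Erasing the vertex leaves the diagram of a semisimple Lie algebra $\g$. The hierarchy is built from a Lax operator
\begin{equation}\label{intro}
L=\partial+\Lambda+q,\qquad \Lambda=f+zs,
\end{equation}
where $f\in\g$ is a principal nilpotent element and $zs$ is the Chevalley generator of the marked vertex. Its Hamiltonians are local functionals on the classical affine W-algebra $\WW(\g,f)$.

The construction has been extended in several directions. Other nilpotent elements were treated in \cite{DHM,BDHM} and, in terms of Poisson vertex algebras (PVAs), in \cite{DKV}. De Sole, Jibladze, Kac and Valeri (\cite{DJKV}) obtained hierarchies for all but seven nonzero nilpotent orbits of simple Lie algebras. Suh (\cite{S}) described W-superalgebras by Lax operators and constructed hierarchies on them when $\Lambda$ is semisimple; see also \cite{IK,CS}. She pointed out that this assumption is strong, and posed the problem of finding the integrable systems associated to an arbitrary W-superalgebra.

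These works start from a Lax operator, so they do not tell us whether a W-algebra carries other hierarchies. Little is known about that question. For the Virasoro PVA it is answered by the theorem of Sanders and Wang on homogeneous scalar equations (\cite{SW}). For two fields, Mikhailov, Novikov and Wang (\cite{MNW}) recently classified a class of hierarchies starting at order $3$ or $5$, and related the non-triangular S-integrable ones to affine Lie algebras of rank two. A search for new integrable perturbations of three small quantum W-algebras found only the known ones (\cite{MW}). We know of no earlier classification which is valid in all orders and for any number of generators.

In this paper we give such a classification when $f$ is distinguished, that is, when $\WW(\g,f)$ has no fields of conformal weight one. We call a hierarchy \emph{non-degenerate} if, for infinitely many of its flows, the matrix of the linear terms is invertible and diagonalizable. The main result (Theorem \ref{main}) is the following.

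\medskip
\emph{Every non-degenerate hierarchy on $\WW(\g,f)$ consists of Drinfeld--Sokolov flows. They are attached to a semisimple element $\Lambda$ of an affine Lie superalgebra, possibly twisted, whose diagram is that of $\g$ with one more vertex. If $\g$ is not simple, a direct sum of such algebras may occur.}
\medskip

Thus the affine algebra and the semisimplicity of $\Lambda$, which are hypotheses in \cite{DS,DKV,S}, follow from integrability and non-degeneracy. In particular:
\begin{itemize}
\item on principal W-algebras of Lie algebras, the list in \cite{DS} is complete (Corollary \ref{principal});
\item for $\g$ of type $E$, a non-degenerate hierarchy exists exactly when $f$ has a regular semisimple cyclic element (Corollary \ref{typeE});
\item for $\g=F(4)$ or $G(3)$, there is no non-degenerate hierarchy (Example \ref{exceptional}).
\end{itemize}
We make no claim about degenerate hierarchies or about other nilpotent elements.

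Feigin and Frenkel (\cite{FF}) described Drinfeld--Sokolov Hamiltonians as the functionals which commute with a given system of screening operators; see also \cite{EF,N}. Our key step goes the other way: we produce the affine screening operator from the hierarchy. In Section \ref{Sec:normal} we linearize all the flows by a nonlocal change of variables, and obtain local conserved densities from the zero modes of the new variables. This uses the symbolic method of \cite{GD,SW} and a study of resonances in the spirit of \cite{ZS}. In Section \ref{Sec:Lax} we turn the densities into a Lax operator with values in a graded Lie superalgebra, and prove that this algebra has bounded growth. The idea of linking integrability with finite growth goes back to the work \cite{SY,LSS} on exponential systems. The classification of Kac and van de Leur then identifies the algebra, and the proof is completed in Section \ref{Sec:main}.

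\section{Classical affine W-superalgebras and hierarchies}

In this section we fix notation and recall known facts; see \cite{DKV,S} for PVAs and W-algebras. We write formulas for even elements of the tensor product of a superspace with a supercommutative algebra, so that no parity signs appear.

\subsection{W-superalgebras and the Miura map}

\begin{setup}\label{Setup}
Let $\g$ be a semisimple Lie algebra or a basic simple Lie superalgebra over $\CC$, with a non-degenerate even supersymmetric invariant form $(\,|\,)$. Let $(e,h,f)$ be an even $\mathrm{sl}_2$-triple which is \emph{distinguished}: its centralizer in $\g$ is zero. Put $\rho=h/2$, let $\g(j)$ be the eigenspaces of $\ad\rho$, and set
\[
\fl=\g(0),\qquad U=\g(-\tfrac12),\qquad E=\fl\oplus U .
\]
Choose a Cartan subalgebra $\h\ni\rho$ and simple roots $\Pi$ with $\alpha(\rho)\ge0$ for $\alpha\in\Pi$.
\end{setup}

\begin{lem}\label{parity}
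The map $\ad f:\fl\to\g(-1)$ is bijective and $\g_{\bar0}$ is semisimple. The space $\g(j)$ is even for $j\in\ZZ$ and odd otherwise. If $\g_{\bar1}\neq0$, then $\g$ is not of type $A$.
\end{lem}

\begin{proof}
The triple has no invariants in $\g$. This gives the first sentence and excludes $\mathrm{sl}(p|q)$ and $\mathrm{osp}(2|2p)$. In $\mathrm{psl}(p|p)$ the triple would be principal in both even ideals and would have odd invariants. A distinguished nilpotent element of a semisimple Lie algebra is even (\cite{CM}), so $\g_{\bar0}$ is graded by integers. In the remaining cases $\g_{\bar1}$ is the tensor product of an odd number of standard symplectic modules, where all Jordan blocks of $f$ have even size, and at most one more module, where they have odd size.
\end{proof}

A nonzero level can be absorbed in the bilinear form, so we take level one. By \cite[Section 3]{S}, $\WW=\WW(\g,f)$ is the algebra of differential polynomials in the coefficients of $L=\partial+f+q$, $q\in\g(\ge-\frac12)$, which are invariant under gauge transformations by $\g(>0)$. A coordinate on $\g(j)$ has \emph{weight} $1+j$, and $\partial$ has weight $1$. The algebra $\WW$ is freely generated by the coefficients $W_i$ of the gauge equivalent operator with $q\in\ker\ad e$. We denote their weights by $\Delta_i$.

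For even $H\in\WW$, define $Z$ with values in $\g(\le\frac12)$ by $\delta\tint H=\tint(Z|\delta q)$. Gauge invariance says that $[L,Z]$ has no components of negative degree. The Hamiltonian flow $\partial_H$ is the restriction to $\WW$ of $q\mapsto[L,Z]$, and $\{\tint H,\tint H'\}=\tint\partial_HH'$. Up to sign conventions, this is the first bracket of \cite[Section 4]{S}.

Now restrict $q$ to $q=\psi+J$ with $\psi\in U$ and $J\in\fl$. Let $\PP$ be the algebra of differential polynomials in $\psi$ and $J$. It is the tensor product of the affine PVA of $\fl$ and a PVA of free fermions. The flow of an even $H\in\PP$ is
\begin{equation}\label{flow}
\begin{gathered}
\partial_HJ=\partial X+[J,X],\qquad \partial_H\psi=[Z_{1/2},f],\\
\text{where}\quad \delta\tint H=\tint(X|\delta J)+\tint(Z_{1/2}|\delta\psi).
\end{gathered}
\end{equation}
If $H$ comes from $\WW$, then $X=Z_0$, and gauge invariance gives
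\begin{equation}\label{oldLax}
\partial_H(\psi+J)=[\partial+f+\psi+J,\ Z_{\le0}].
\end{equation}
This differs from $[L,Z]$ by an infinitesimal gauge transformation. Hence the restriction $\WW\to\PP$, called the \emph{Miura map}, intertwines the flows.

To first order, gauge transformations replace $[f,y]\otimes u$ by $-y\otimes\partial u$ for $y\in\g(>0)$. Every $\mathrm{sl}_2$-summand of $\g$ is nontrivial and meets $E$ in a line. So there is a basis $\{u_i\}$ of the linear coordinates of $\psi+J$ such that
\begin{equation}\label{linearMiura}
W_i\mapsto\partial^{d_i}u_i+(\text{nonlinear terms}),\qquad d_i\ge1 .
\end{equation}
In particular the Miura map is injective, and we regard $\WW$ as a subalgebra of $\PP$.

\begin{lem}\label{const}
Let $V$ be an $\fl$-module. If $v\in V\otimes\PP$ satisfies $\partial v+Jv=0$, then $v$ is constant.
\end{lem}

\begin{proof}
If $v$ contains derivatives of order at most $p$, and order $p\ge0$ occurs, then $\partial v$ contains a derivative of order $p+1$ and $Jv$ does not.
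\end{proof}

\subsection{Non-degenerate hierarchies}
An even functional $\tint H\in\WW/\partial\WW$ has \emph{spin} $n$ if $H$ has weight $n+1$. Its flow has the form
\[
\partial_HW_i=\textstyle\sum_jA_{ij}\,\partial^{\,n+\Delta_i-\Delta_j}W_j+(\text{nonlinear terms}),\qquad A_{ij}\in\CC .
\]
We call $A_H=(A_{ij})$ the \emph{dispersion matrix}. By \eqref{linearMiura}, it is the matrix of the even operator on $E$ such that $\partial_Hq=A_H\partial^nq+\cdots$ for $q=\psi+J$.

\begin{defn}\label{nondeg}
A \emph{hierarchy} on $\WW$ is an abelian subalgebra $\fa\subset\WW/\partial\WW$ spanned by even homogeneous functionals of positive spin. It is \emph{non-degenerate} if, for infinitely many $m$, it contains a functional $\tint H_m$ of spin $m$ whose dispersion matrix is invertible and diagonalizable.
\end{defn}

The eigenvalues need not be distinct. For one field, the condition says that infinitely many flows have the form $u_t=\partial^mu+\cdots$.

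\subsection{Generalized Drinfeld--Sokolov hierarchies}
Let $\g(A)$ be the contragredient Lie superalgebra of a symmetric matrix $A$ whose indices have given parities. Write $\GG(A)$ for its derived algebra modulo the center. We use the following classification.

\begin{thm}[{\cite{K1,vdL}; see also \cite[Theorem 1.1]{HS}}]\label{KvdL}
If $A\ne0$ is symmetric and indecomposable and $\g(A)$ has finite growth, then $\g(A)$ is finite dimensional or affine.
\end{thm}

We also use these facts from the lists in \cite{K2,vdL}. In types $A(p,p)$ and $A(p,p)^{(1)}$ there are odd vertices, and all proper connected subdiagrams are of type $A$. In every other finite type, $A$ is invertible. In every other affine type, $\ker A$ is spanned by a vector with positive entries. In the affine case $\GG(A)$ is a possibly twisted loop algebra of a simple Lie algebra or a basic simple Lie superalgebra $\fs$. Its centroid is $\CC[t^{\pm1}]$, where $t$ shifts the roots by an imaginary root. Its ideals are the $P(t)\GG(A)$, and $\fs=\GG(A)/(t-1)\GG(A)$. All derivations of $\fs$ are inner unless $\fs=\mathrm{psl}(p|p)$.

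\begin{defn}\label{datum}
\begin{enumerate}
\item An \emph{affine extension} of $\g$ is a finite family $\Pi'$ of vectors in $\h^*$, each with a parity, such that every connected component of the Gram matrix $A$ of $\Pi\sqcup\Pi'$ is affine and contains exactly one member of $\Pi'$. Put $\GG=\GG(A)\supset\g$. Give $\alpha\in\Pi$ the degree $\alpha(\rho)$. Give $\alpha\in\Pi'$ the degree $1$ if it is even and $\frac12$ if it is odd. Then $\GG=\bigoplus\GG_j$ and $\GG_0=\fl$.
\item A \emph{Drinfeld--Sokolov datum} is an affine extension with a semisimple element $\Lambda\in\GG_{-1}$ such that $\Lambda-f$ is a sum of root vectors outside $\g$ and $[\Lambda,\GG_{1/2}]=[\Lambda,\g(\frac12)]$. Here semisimple means semisimple in each $\fs$. The \emph{Lax operator} of the datum is
\begin{equation}\label{Lax}
L=\partial+\Lambda+\iota\psi+J,\qquad\text{where } \iota[f,\zeta]=[\Lambda,\zeta]\ \text{ for }\zeta\in\g(\tfrac12).
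\end{equation}
\end{enumerate}
\end{defn}

If the new vertices are even, then $\iota$ is the identity and \eqref{Lax} is the Miura form of \eqref{intro}.

We have $\GG=\ker\ad\Lambda\oplus\im\ad\Lambda$, $\iota U\subset\im\ad\Lambda$ and $\fl\cap\ker\ad\Lambda=0$. So the recursion of \cite{DS} gives series $Y$ and $\eta$ of positive degrees, with coefficients in $\PP$, such that
\begin{equation}\label{dress}
e^{\ad Y}L=\partial+\Lambda+\eta,\qquad[\Lambda,\eta]=0 .
\end{equation}
Conjugation by $e^y$, with $y$ of degree $i$ in $\ker\ad\Lambda$, changes $\eta_i$ by $-\partial y$. We use this to put the coefficients of $\eta$ in a subspace which meets $\partial\PP$ trivially. If $\GG$ has several summands, we treat each of them separately, using only its own variables.

\begin{defn}\label{DSflow}
A flow $\partial_H$ of spin $n$ is a \emph{Drinfeld--Sokolov flow} of the datum if
\[
\partial_HL=[L,(e^{-\ad Y}C)_{\le0}]
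\]
for an even element $C\in\GG_{-n}$ which commutes with $\Lambda$. When $\fs=\mathrm{psl}(p|p)$, we allow $C$ to lie in the loop algebra of $\mathrm{Der}\,\fs$.
\end{defn}

\section{Normal forms and conserved densities}\label{Sec:normal}

From now on $\fa$ is a non-degenerate hierarchy. Fix an infinite set $M\subset\ZZ_{\ge3}$ and functionals $\tint H_m$, $m\in M$, as in Definition \ref{nondeg}. Write $\partial_m$ and $A_m$ for their flows and dispersion matrices. The $A_m$ commute, so $E$ has a basis of vectors $y_a$, each even or odd, with
\[
A_my_a=c^{(m)}_ay_a,\qquad c_a^{(m)}\neq0 .
\]

\subsection{Symbols}
Let $\phi$ be a generic element of $\fl$ and let $g=e^\phi$ be the generic point of its formal group. Put $\FF=\CC[[\phi]]\otimes\PP$, with $\phi$ of weight zero, and extend the derivations by
\[
\partial g=gJ,\qquad\partial_Hg=gX .
\]
By \eqref{flow}, $\partial_H$ commutes with $\partial$. The flows of $\fa$ still commute with each other. Indeed, $g^{-1}[\partial_H,\partial_{H'}]g\in\fl\otimes\PP$ has positive weight and is killed by $\partial+\ad J$, so it vanishes by Lemma \ref{const}. The Lie algebra $\fl$ acts on $\FF$ by $(yF)(g)=\frac{d}{d\epsilon}F(e^{-\epsilon y}g)|_{\epsilon=0}$. This action is trivial on $\PP$ and commutes with $\partial$ and with the flows.

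Write $\phi+\psi=\sum y_aw_a$. Since $J=\partial\phi+\cdots$, the algebra $\FF$ consists of differential polynomials in the $w_a$, completed in $\phi$. We call the degree in the $w_a$ and their derivatives the \emph{length}. We write $F^{(r)}$ for the part of length $r$, and say that $F$ has length $\ge r$ if its lower parts vanish.

Substitute $\phi+\psi=\sum_{i=1}^r\epsilon_iy_{a_i}e^{k_ix}$ in $F^{(r)}$, where $\epsilon_i$ has the parity of $y_{a_i}$. The coefficient of $\epsilon_1\cdots\epsilon_r$ at $x=0$ is the \emph{symbol} $F_{a_1\dots a_r}(k_1,\dots,k_r)$. If $F$ has weight $\Delta$ and $p$ of the indices are odd, the symbol is homogeneous of degree $\Delta-p/2$. Put
\[
k_I=\sum_{i\in I}k_i,\qquad k=k_1+\dots+k_r,\qquad\omega_m=\sum_{i=1}^rc_{a_i}^{(m)}k_i^m .
\]
Then $\partial$ multiplies symbols by $k$. With the indices suppressed,
\begin{equation}\label{symbolflow}
(\partial_mF)(k_1,\dots,k_r)=\omega_mF+\sum_{|I|\ge2}\sum_b\pm F_{b\dots}\big(k_I,(k_j)_{j\notin I}\big)\,(\partial_mw_b)\big((k_i)_{i\in I}\big).
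\end{equation}

Let $\NN$ be the space of series $\sum_{r\ge1}F^{(r)}$ whose symbols are allowed to be rational functions. The product and the commuting derivations $\partial,\partial_H$ extend to $\NN$ by the same formulas, and $\partial$ becomes invertible. Let $\overline\NN$ be the space of series with rational symbols on the hyperplanes $k=0$. The flows act on it as well. We call its elements \emph{functionals}.

If $F\in\NN$ is regular along $k=0$, we write $\tint F\in\overline\NN$ for its restriction. A product of two elements of $\NN$ is always regular there, so we may integrate by parts. A functional is \emph{local} if its symbols are polynomials. The local functionals of a given weight are the elements of that weight in $\FF/(\CC+\partial\FF)$.

\begin{lem}\label{resonance}
Let $\omega_m=\sum_{i=1}^rc_i^{(m)}k_i^m$, $m\in M$, have arbitrary nonzero coefficients. Restrict these polynomials to $k=0$.
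\begin{enumerate}
\item If $r\ge3$, then $\omega_m\neq0$. If $r=3$, then $\omega_m$ has at most a simple zero along $k_i=0$.
\item If $r=4$, every common factor of the $\omega_m$ divides $(k_1+k_2)(k_1+k_3)(k_1+k_4)$. If $r\ge5$, they have no common factor.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative of $\omega_m$ along $\partial/\partial k_1-\partial/\partial k_3$ is $m(c_1^{(m)}k_1^{m-1}-c_3^{(m)}k_3^{m-1})$. This proves (1). It also shows that for $r=4$ the zero along $k_1+k_2=0$ is at most simple.

Let $r\ge4$ and let $\Sigma$ be an irreducible hypersurface on which all $\omega_m$ vanish. Divide the nonzero functions $k_i|_\Sigma$ into classes of proportional ones, with representatives $z_1,\dots,z_l$. Choose a derivation $'$ of $\CC(\Sigma)$ such that the $z_i'/z_i$ are distinct. The Wronskian of the $z_i^m$ is $\prod z_i^m$ times a polynomial in $m$, whose leading coefficient is the Vandermonde determinant of the $z_i'/z_i$. Hence the $z_i^m$ are linearly independent for large $m$, and no class is a singleton.

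After renumbering, $\Sigma$ is therefore a hyperplane $k_1=\lambda k_2$. On it $k_3$ is zero or proportional to another $k_i$. So some relation $k-\mu(k_1-\lambda k_2)$ involves at most two variables. This forces $r=4$, $\mu=1$ and $\lambda=-1$.
\end{proof}

\subsection{Conserved densities of small weight}
An element $\sigma\in\FF$ is a \emph{conserved density} if $\partial_H\sigma=\partial\upsilon$ for each $\tint H\in\fa$ and some $\upsilon\in\FF$, called the \emph{flux}. Since $\ker\partial=\CC$, a flux of positive weight is unique. Let $\DD$ be the span of the conserved densities of weights $0$ and $\frac12$.

By \eqref{symbolflow} and Lemma \ref{resonance}(1), a functional of length $\ge3$ which is killed by $\partial_m$ is zero. Hence $\DD$ is a finite dimensional $\fl$-module. As $\fl$ is reductive,
\[
\DD=\DD^{\mathrm{triv}}\oplus S,\qquad S=S_{1/2}\oplus S_1,
\]
where $\DD^{\mathrm{triv}}$ has only trivial composition factors, $S$ has none, and $S_j$ has weight $1-j$.

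Some densities are always present. Let $S^\circ\subset\g(>0)$ be the annihilator of $[\g(<0),\g(<0)]$. It is the direct sum of the irreducible $\fl$-modules whose lowest weights are the simple roots of positive degree, and these degrees are $\frac12$ or $1$. Apply $\Ad_g$, denoted by a hat, to \eqref{oldLax}. In degrees $-\frac12$ and $-1$ we get
\begin{equation}\label{oldcons}
\partial_H\hat\psi=\partial\hat Z_{-1/2},\qquad\partial_H\hat f=\partial\hat Z_{-1}+[\hat\psi,\hat Z_{-1/2}].
\end{equation}
So $s\mapsto(\hat f+\hat\psi|s)$ embeds $S^\circ$ in $S$. These are the classical screening densities of $\WW$. Our aim is to show that $S\neq S^\circ$.

By \eqref{oldcons}, the flows kill $\tint\hat\psi$ and $\tint(\hat f-f-\frac12[\hat\psi,\partial^{-1}\hat\psi])$. The linear parts of these functionals are $\tint\psi$ and $\tint[\phi,f]$. By Lemma \ref{parity}, suitable linear combinations of their components have the form
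\begin{equation}\label{Ka}
K_a=\tint w_a+\cdots,\qquad\partial_HK_a=0,
\end{equation}
one for each $a$. For odd $a$ we have $K_a=\tint\sigma_a$, and the $\sigma_a$ form a basis of $S^\circ_{1/2}$.

\subsection{Linearizing coordinates}

\begin{prop}\label{birkhoff}
There are unique elements $b_a=w_a+\cdots$ of $\NN$ such that $\partial_mb_a=c_a^{(m)}\partial^mb_a$ for all $m\in M$. They have the following properties.
\begin{enumerate}
\item If $b=\sum y_ab_a$, then $\partial_Hb=A_H\partial^nb$ for every $\tint H\in\fa$ of spin $n$.
\item The symbols of $b_a^{(2)}$ are regular along $k=0$, $k_1=0$ and $k_2=0$.
\item All poles of $b_a^{(r)}$ lie on hyperplanes $k_I=\lambda k$, where $\lambda\in\CC$ and $\emptyset\ne I\subsetneq\{1,\dots,r\}$. In particular $b_a$ is regular along $k=0$.
\item Put $s=k_1+k_2$ and $s'=k_1+k_3$. Near the generic point of the line $k=s=s'=0$, each symbol of $b_a^{(4)}$ is the sum of a function with poles only on hyperplanes $s=\lambda k$ and a function with poles only on hyperplanes $s'=\lambda k$.
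\end{enumerate}
\end{prop}

\begin{proof}
Put $\Omega_m=\omega_m-c_a^{(m)}k^m$. Lemma \ref{resonance} applies to it, with the $r+1$ variables $k_1,\dots,k_r,-k$. For one $m$, the equation for $b_a$ reads
\begin{equation}\label{recursion}
\Omega_mb_a^{(r)}=-\big(\text{the sum over $|I|\ge2$ in \eqref{symbolflow}, for }F=b_a\big).
\end{equation}
Since $\Omega_m\neq0$ for $r\ge2$, a solution exists and is determined by its linear part. The matrix $A_H$ commutes with $A_m$. So $\partial_Hb-A_H\partial^nb$ is a solution with zero linear part, and it vanishes. This proves (1) and shows that $b$ does not depend on $m$.

(2) Let $P=(\partial_mw_a)^{(2)}$, so that $b_a^{(2)}=-P/\Omega_m$. The zeros of $\Omega_m$ along the three lines are at most simple. On $k=0$, \eqref{Ka} gives $P=-\omega_mK_a^{(2)}$. Hence $P$ vanishes there if $\Omega_m$ does.

By \eqref{linearMiura}, some linear combination of elements $\partial^{-d}W_i$ has the form $\widetilde w_a=w_a+\cdots$. Its symbols have poles only on $k=0$. As $\partial_m$ preserves $\WW$, the element $R=\partial_m\widetilde w_a-c_a^{(m)}\partial^m\widetilde w_a$ is obtained by applying powers of $\partial$ to expressions at least quadratic in the $W_i$. The linear parts of the $W_i$ are total derivatives, so $R^{(2)}$ vanishes on $k_1=0$ and on $k_2=0$. Therefore $b_a^{(2)}=\widetilde w_a^{(2)}-R^{(2)}/\Omega_m$ is regular there.

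(3) We use induction on $r$. The poles of the right side of \eqref{recursion} have the stated form. Any other pole is a common factor of the $\Omega_m$. For $r=2$, every line except $k=0$ has the stated form, and $k=0$ is excluded by (2). For $r\ge3$, apply Lemma \ref{resonance}(2).

(4) Let $\mathcal O$ be the local ring at the generic point of the line. The only polar hyperplanes through it are $s=\lambda k$ and $s'=\lambda k$. The term of \eqref{recursion} indexed by $I$ can have a pole of the first kind only if $I$ is $\{1,2\}$ or $\{3,4\}$. It can have a pole of the second kind only if $I$ is $\{1,3\}$ or $\{2,4\}$. So no term has both.

Choose products $P_1(k,s)$ and $P_2(k,s')$ of such linear forms which clear all denominators, and write $b_a^{(4)}=\beta/P_1P_2$ with $\beta\in\mathcal O$. Then $\Omega_m\beta\in(P_1,P_2)$. This ideal is a complete intersection, so its associated primes are of the form $(s-\lambda k,s'-\lambda'k)$. On the plane defined by such a prime, $k$ is not proportional to any $k_i$. For $m\ge4$, the $m$-th powers of at most five pairwise non-proportional binary linear forms are independent. Hence $\Omega_m$ lies in none of these primes, and $\beta\in(P_1,P_2)$.
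\end{proof}

Property (4) is an algebraic analogue of the Steinmann relations of scattering theory.

\subsection{Locality}
Call a functional \emph{tame} if it has the following two properties. Its poles lie on hyperplanes $k_I=0$. Near the generic point of the line $s=s'=0$, each of its symbols of length four is a sum of two functions, with poles only on $s=0$ and only on $s'=0$ respectively.

If $F$ and $G$ have polynomial symbols, then $\tint F\partial^{-1}G$ is tame. By Proposition \ref{birkhoff}, $\tint b_a$ is tame and is killed by all flows of $\fa$.

\begin{lem}\label{locality}
Let $\Delta\le\frac12$. Let $\cT$ be a space of functionals of weight $\Delta$ which contains the local ones. Suppose that for every $m\in M$:
\begin{enumerate}[(i)]
\item $\partial_m\cT$ consists of local functionals and is stable under $\fl$;
\item if $T\in\cT$ and $\partial_mT$ has length $\ge3$, then $(\partial_mT)^{(3)}/\omega_m$ has no pole on the lines $k_i=0$.
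\end{enumerate}
Let $N$ be tame, of weight $\Delta$ and length $\ge3$, with $\partial_mN\in\partial_m\cT$ for all $m\in M$. Then $N$ is local.
\end{lem}

\begin{proof}
By (ii) and tameness, $N^{(3)}$ has no poles. Subtracting it, we may assume that $N$ has length $\ge4$. Then $\omega_mN^{(4)}$ is a polynomial for all $m$. By Lemma \ref{resonance}, $N^{(4)}$ has at most simple poles, on the planes $k_i+k_j=0$.

Let $R(k_1,k_3)$ be the restriction of $(k_1+k_2)N^{(4)}$ to the plane $k_1+k_2=k_3+k_4=0$. By tameness $R$ has no pole on $k_1=\pm k_3$, so it is a polynomial. Its degree is $\Delta+1-p/2\le\frac32$, where $p$ is the number of odd indices.

Suppose that $R\ne0$. If $R$ is constant, then $p\le3$, so some index is even. If $R$ is linear, then $p\le1$, so both pairs $\{1,2\}$ and $\{3,4\}$ contain an even index. In either case we can renumber so that $a_4$ is even and $R|_{k_4=0}\neq0$. Then $N^{(4)}|_{k_4=0}$ has a pole on $k_3=0$. On the other hand, $y=y_{a_4}$ acts as $-\partial/\partial w_{a_4}$ up to terms which do not lower the length. So $y\,\partial_mN$ has length $\ge3$, and
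\[
(y\,\partial_mN)^{(3)}=-\omega_mN^{(4)}|_{k_4=0}.
\]
This contradicts (i) and (ii). Hence $N^{(4)}$ is a polynomial.

For $r\ge5$, induction shows that $\omega_mN^{(r)}$ is a polynomial for all $m$. So $N^{(r)}$ is a polynomial by Lemma \ref{resonance}.
\end{proof}

\begin{prop}\label{zeromodes}
\begin{enumerate}
\item For odd $a$, the functional $\tint b_a$ is local.
\item Suppose that $\tint b_c=\tint\sigma_c$ for all odd $c$; this is vacuous for a Lie algebra. Then for each even $a$ there are $V_a=w_a+\cdots\in\CC[[\phi]]$ and constants $\mu^a_{cd}$ such that
\[
\tint b_a=\tint V_a+\textstyle\sum_{c,d}\mu^a_{cd}\tint\sigma_c\partial^{-1}\sigma_d .
\]
\end{enumerate}
\end{prop}

\begin{proof}
In (1), let $\cT$ be the space of local functionals of weight $\frac12$. In (2), let it be spanned by the local functionals of weight $0$ and the $\tint\sigma_c\partial^{-1}\sigma_d$. If $\sigma,\sigma'$ are conserved densities without constant terms, with fluxes $\upsilon,\upsilon'$, then
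\begin{equation}\label{bilocal}
\partial_H\tint\sigma\partial^{-1}\sigma'=\tint(\sigma\upsilon'-\upsilon\sigma').
\end{equation}
This gives condition (i) of Lemma \ref{locality}.

Let $T$ be as in (ii). The $K_a$ of the relevant weight lie in $\cT$, so we may assume that $T^{(1)}=0$. Then $\omega_mT^{(2)}=0$. By homogeneity, $T^{(2)}$ is a combination of terms $\tint w_bw_c$ and, in case (2), of terms $\tint w_c\partial^{-1}w_d$ with $c,d$ odd. Replace each $w$ by the corresponding $b$ in this combination. We obtain a functional $T'$ with $\partial_mT'=0$ which agrees with $T$ up to length two. Hence
\[
(\partial_mT)^{(3)}/\omega_m=(T-T')^{(3)}.
\]
By Proposition \ref{birkhoff}(2), the cubic part of $\tint b_bb_c$ has no pole on $k_i=0$. The same holds for $\tint(b_c\partial^{-1}b_d-\sigma_c\partial^{-1}\sigma_d)$, because $b_c^{(2)}-\sigma_c^{(2)}$ vanishes on $k=0$ by assumption. This proves (ii).

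Finally, by homogeneity some $T\in\cT$ agrees with $\tint b_a$ up to length two. Apply Lemma \ref{locality} to $\tint b_a-T$.
\end{proof}

The next proposition uses the second Taylor coefficient of $b_a$ at $k=0$.

\begin{prop}\label{alternative}
Let $\g$ be a Lie algebra, and suppose that all $V_a$ lie in $\CC\oplus S^\circ$. Then, for $m\in M$, there is a nonzero submodule of $S^\circ$ all of whose fluxes with respect to $\partial_m$ are total derivatives.
\end{prop}

\begin{proof}
Here $\dim S^\circ=\dim\g(1)=\dim\fl$. So $1$ and the $V_a$ form a basis of $\mathcal S=\CC\oplus S^\circ$. Let $\gamma_m$ be the $\fl$-equivariant map from $\bigwedge^2\mathcal S$ to local functionals given by the right side of \eqref{bilocal} for $H=H_m$. The flux of $1$ is zero.

Since $b_a-V_a$ vanishes on $k=0$, we can define
\[
N_a=\tint\partial^{-1}(b_a-V_a).
\]
This functional has weight $-1$ and length $\ge2$. It is tame by Proposition \ref{birkhoff}(3),(4). As $\tint\partial^{m-1}b_a=0$, we have $\partial_mN_a=\gamma_m(V_a\wedge1)$.

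Let $\cT$ be spanned by the $N_a$ and the $\tint V_b\partial^{-1}V_c$. There are no nonzero local functionals of weight $-1$. Condition (i) holds because $\partial_m\cT=\im\gamma_m$. To check (ii), let $\partial_mT$ have length $\ge3$. The restriction of $(\partial_mT)^{(3)}$ to $k_3=0$ is $-(y_{a_3}\partial_mT)^{(2)}$. By (i), this equals $\omega_mT'^{(2)}$ for some $T'\in\cT$. So it vanishes if $\omega_m$ vanishes on $k_3=0$, and (ii) follows from Lemma \ref{resonance}(1).

The symbols of $N_a^{(2)}$ are multiples of $1/k_1$. So there are constants $\nu^a_{bc}$ such that $N_a-\sum\nu^a_{bc}\tint V_b\partial^{-1}V_c$ has length $\ge3$. By Lemma \ref{locality}, this functional is zero. Therefore
\[
\theta_a=V_a\wedge1-\textstyle\sum\nu^a_{bc}V_b\wedge V_c\in\ker\gamma_m .
\]
Let $\varepsilon$ be evaluation at $g=1$. Contraction with $\varepsilon$ sends $\theta_a$ to $-V_a$. It sends $\bigwedge^2S^\circ$ into $S^\circ\cap\ker\varepsilon$, which has dimension $\dim\fl-1$. Hence some $\theta_a$ has a nonzero component in $S^\circ\wedge1$. The element $\rho$ acts by $1$ on $S^\circ\wedge1$ and by $2$ on $\bigwedge^2S^\circ$. So the submodule $\ker\gamma_m$ meets $S^\circ\wedge1$ nontrivially, which is the assertion.
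\end{proof}

\section{Lax operators from conserved densities}\label{Sec:Lax}

\subsection{A zero curvature representation}
Let $\TT=\bigoplus_{p\in\ZZ}\TT^p$ be the following Tanaka prolongation (\cite{T}). We have $\TT^0=\fl$, the positive part is the free Lie superalgebra on $\TT^1=S$, and the bracket identifies $\TT^{-p}$ with $\Hom(S,\TT^{1-p})$ for $p>0$. We call $p$ the \emph{height}. Giving $S_j$ the \emph{degree} $j$ defines a second grading, which we write with subscripts.

Embed $S^*$ in $\TT^{-1}$ by
\[
(y|[a,s])=\langle ya,s\rangle,\qquad y\in\fl,\ a\in S^*,\ s\in S .
\]
Let $\widehat\GG$ be the subalgebra generated by $S^*\oplus\fl\oplus S$. Let $\fr$ be its largest graded ideal contained in the positive part. Then $\GG=\widehat\GG/\fr$ is the minimal graded Lie superalgebra with local part $S^*\oplus\fl\oplus S$ (\cite{K1,K2}), and $\GG_{\le0}\subset\TT$.

For a finite dimensional $\fl$-module $V$, every equivariant map $V\to\FF$ has the form $s\mapsto\langle v,g^{-1}s\rangle$ with $v\in V^*\otimes\PP$. For the inclusion of $S$, the weights show that
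\[
v=\Lambda_1+\iota\psi,\qquad\Lambda_1\in S_1^*,\quad\iota:U\to S^*_{1/2}.
\]
Since the inclusion is injective, $\Lambda_1$ and $\iota U$ generate the module $S^*$. Since $S\supset S^\circ$, the map $\iota$ is injective.

Define $\iota^\dagger:S\to U$ by $(\zeta|\iota^\dagger s)=\langle\iota[\zeta,f],s\rangle$ for $\zeta\in\g(\frac12)$. Define $\Lambda_2\in\TT^{-2}$ by $[\Lambda_2,s]=\iota\iota^\dagger s$. It corresponds to a symmetric bilinear form on the odd space $S_{1/2}$. Put
\[
\Lambda=\Lambda_1+\Lambda_2\in\TT_{-1},\qquad L=\partial+\Lambda+\iota\psi+J .
\]

\begin{prop}\label{zcr}
For each $\tint H\in\fa$ of spin $n$, there is $B\in\TT_{\le0}\otimes\PP$ such that $B_0=X$, the component $B_{-j}$ has weight $n-j$, and
\begin{equation}\label{ZC}
\partial_HL=[L,B].
\end{equation}
\end{prop}

\begin{proof}
Adjoin to $\PP$ the coordinates of a generic even element $\xi$ of $S$, which stands for $g^{-1}s$. Set $\partial\xi=-J\xi$ and $\partial_H\xi=-X\xi$. Modulo terms quadratic in $\xi$, this algebra is a PVA extending $\PP$, in which the currents act on $\xi$ through the representation $S$. Indeed, \eqref{flow} gives $\partial_F(\partial\xi+J\xi)=-X(\partial\xi+J\xi)$ for every Hamiltonian $F$, so the relation $\partial\xi+J\xi=0$ is compatible with the bracket.

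Put $\sigma=\langle\Lambda_1+\iota\psi,\xi\rangle$. As $S$ has no trivial composition factor, its fluxes can be chosen equivariantly. Hence $\tint\partial_H\sigma=0$ in this PVA.

Let $Q$ be the derivation from $\PP$ to expressions linear in $\xi$ which commutes with $\partial$ and satisfies
\[
QJ=[\Lambda_1+\iota\psi,\xi],\qquad Q\psi=\iota^\dagger\xi .
\]
Equivalently, $QL=[L,\xi]$. For any even $F\in\PP$, with $X$ and $Z_{1/2}$ as in \eqref{flow},
\[
\tint QF=\tint(X|[\Lambda_1+\iota\psi,\xi])+\tint\langle\iota[Z_{1/2},f],\xi\rangle=\tint\partial_F\sigma .
\]
So $-Q$ is the Hamiltonian vector field of $\tint\sigma$. By the Jacobi identity, $Q$ commutes with $\partial_H$ on $\PP$.

Define the components of $B$ by height: $B^0=X$ and $[B^{-p},\xi]=QB^{1-p}$. The part of $Q$ which involves $S_j$ lowers the weight by $j$. Hence $B_{-j}$ has weight $n-j$, and the sum is finite. By construction $QB=[\partial_H+B,\xi]$. Together with $QL=[L,\xi]$, this shows that the curvature $\Phi=[\partial_H+B,L]$ satisfies $Q\Phi=[\Phi,\xi]$. Thus $[\Phi^{-p},\xi]=Q\Phi^{1-p}$. We have $\Phi^0=0$ by \eqref{flow}, so $\Phi=0$ by induction on $p$.
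\end{proof}

The next lemma rules out the conclusion of Proposition \ref{alternative}. Its proof is a root string argument of the kind used in \cite{SY}.

\begin{lem}\label{noexact}
Let $\g$ be a Lie algebra and $m\in M$. The fluxes of an irreducible summand $S'\subset S^\circ$ with respect to $\partial_m$ are not all total derivatives. Moreover, $\DD^{\mathrm{triv}}=\CC$.
\end{lem}

\begin{proof}
Here $\Lambda\in S^*$. The degree $-1$ part of \eqref{ZC} is $(\partial+\ad J)B_{-1}=[X,\Lambda]$. By Lemma \ref{const}, $B_{-1}\in S^*\otimes\PP$, and $\upsilon=\langle B_{-1},\xi\rangle$ is the flux of $\sigma$.

Let $\alpha\in\Pi$ be the lowest weight of $S'$, and put $\nu=(\alpha|\alpha)\neq0$. Restrict $\xi$ to the orbit $\Gamma$ of a lowest weight vector, which is a cone spanning $S'$. On $\Gamma$ we have $[a,\xi]\,\xi=-\nu\langle a,\xi\rangle\xi$ for $a\in S^*$, as one sees by comparing weights at the lowest weight vector. Extend $Q$ to the domain $\PP\otimes\CC[\Gamma]$ by $Q\xi=0$. Since $QJ=[\Lambda,\xi]$ and $QX=[B_{-1},\xi]$, on expressions of degree $l$ in $\xi$ we get
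\[
[Q,\partial]=l\nu\sigma,\qquad[Q,\partial_m]=l\nu\upsilon .
\]
Also $Q\sigma=0$. Applying $Q$ to $\partial_m\sigma=\partial\upsilon$ gives $\partial Q\upsilon=0$. As $Q\upsilon$ has weight $m-2>0$, it vanishes by Lemma \ref{const}.

Suppose that the fluxes are total derivatives. Then $\upsilon=\partial\varpi$ with $\varpi$ linear in $\xi$. For $j\ge1$,
\[
0=Q^j\partial\varpi=\partial Q^j\varpi+\tfrac12j(j+1)\,\nu\,\sigma\,Q^{j-1}\varpi .
\]
Since $Q$ lowers the weight, $Q^j\varpi=0$ for large $j$. Descending induction gives $\varpi=0$. Hence $\partial_m\sigma=\langle X\Lambda,\xi\rangle$ vanishes on $S'$. Take the linear part and use that $A_m$ is invertible. We find that $\rho\Lambda$, and so $\Lambda$, vanishes on $S'$. This is impossible because $\Lambda$ generates $S^*$.

If $\DD^{\mathrm{triv}}\ne\CC$, it contains $(\zeta|\phi)$ for a nonzero $\zeta$ in the center of $\fl$. Then $(\zeta|X)=\partial\varpi$, and $\varpi\in\PP$ by uniqueness of the flux. Choose $S'$ with $\alpha(\zeta)\ne0$. Applying $Q$ gives $-\alpha(\zeta)\upsilon=\partial Q\varpi$ on $S'$, which we have just excluded.
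\end{proof}

\subsection{Growth}
Identify $U$ with $\iota U$. Let $\KK\subset\TT_{\le0}$ be the subalgebra generated by $\Lambda$ and $E$. Put $\kappa=-\ad\Lambda$ and $\KK^{[1]}=\CC[\kappa]E$. Let $\KK^{[r]}$ be the span of the brackets of at most $r$ elements of $\KK^{[1]}$.

\begin{prop}\label{growth}
We have $\KK=\CC\Lambda+\KK^{[2]}$ and $\kappa\KK^{[2]}\subset\KK^{[1]}$. Moreover,
\[
\dim\KK_{-j}\le1+\dim E+(\dim E)^2\quad\text{for all } j.
\]
\end{prop}

\begin{proof}
Put $\gr_r=\KK^{[r]}/\KK^{[r-1]}$. These are graded $\CC[\kappa]$-modules in nonpositive degrees, and $\kappa$ has degree $-1$. So a graded submodule $\mathfrak N$ with $\kappa\mathfrak N=\mathfrak N$ is zero.

Write \eqref{ZC} for $H_m$ as $\partial_mq=(\partial-\kappa)B+[q,B]$, with $q=\psi+J$. In this proof we expand in powers of $q$ and take symbols by substituting $q=\sum y_ie^{p_ix}$. Here $y_i$ is an eigenvector of $A_m$ with eigenvalue $c_i$, multiplied by a parameter of the same parity. Let $C$ be the constant term of $B$. In length one, $c_1p^my_1=(p-\kappa)B^{(1)}+[y_1,C]$. Hence
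\begin{equation}\label{lengthone}
[y_1,C]=c_1\kappa^my_1,\qquad B^{(1)}=c_1\chi(p,\kappa)y_1,\qquad\chi(p,\kappa)=\frac{p^m-\kappa^m}{p-\kappa}.
\end{equation}
Since $\partial_mq$ has values in $E$, induction shows that $B^{(r)}$ has values in $\KK^{[r]}$. For $r\ge2$, its image in $\gr_r$ satisfies
\begin{equation}\label{gradedZC}
(p_1+\dots+p_r-\kappa)\bar B^{(r)}=-\textstyle\sum_i\big[y_i,\bar B^{(r-1)}((p_j)_{j\ne i})\big].
\end{equation}

\emph{Length two.} Define a linear map $\CC[\kappa_1,\kappa_2]\to\gr_2$ by $\langle\kappa_1^i\kappa_2^j\rangle=[\kappa^iy_1,\kappa^jy_2]$. Let $\mathfrak N$ be its image, on which $\kappa=\kappa_1+\kappa_2$. The right side of \eqref{gradedZC} is $\langle c_1\chi(p_1,\kappa_1)-c_2\chi(p_2,\kappa_2)\rangle$. Substitute $p_2=\kappa-p_1$ and put $c_2'=(-1)^{m-1}c_2$. This gives
\[
\langle c_1\chi(p_1,\kappa_1)-c_2'\chi(p_1-\kappa,\kappa_1-\kappa)\rangle=0 .
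\]
The coefficient of $p_1^{m-1-j}$ yields
\[
\langle(c_1-c_2')\kappa_1^j+mc_2'\kappa\kappa_1^{j-1}\rangle\in\kappa^2\mathfrak N,\qquad0\le j<m,
\]
where the second term is absent for $j=0$. If $c_1\neq c_2'$ for infinitely many $m$, then $\mathfrak N=\kappa\mathfrak N$, so $\mathfrak N=0$. Otherwise $c_1=c_2'$ for all large $m$. Then $\kappa\mathfrak N=\kappa^2\mathfrak N$, so $\kappa\mathfrak N=0$. Thus $\kappa\gr_2=0$, and $\gr_2$ is spanned by the elements $[\kappa^jy_1,y_2]$. In both cases, for large $m$,
\[
\bar B^{(2)}=c_1\sum_ju_{m-1-j}(p_1,p_2)\,[\kappa^jy_1,y_2],\qquad u_l(p_1,p_2)=\frac{p_1^l-(-p_2)^l}{p_1+p_2}.
\]

\emph{Length three.} Restrict \eqref{gradedZC} to $p_1+p_2+p_3=0$, and separate the homogeneous parts in the $p_i$. For $l=m-1-j$ we get
\[
\sum_{\text{cyclic}}c_1u_l(p_1,p_2)\,[y_3,[\kappa^jy_1,y_2]]\in\kappa\gr_3 .
\]
Evaluate at $(1,-1,0)$ and at its two cyclic shifts. The values of $u_l$ form a $3\times3$ matrix with diagonal entries $l$ and other entries $\pm1$. It is invertible for $l\ge3$. As $m$ is arbitrarily large, $[E,\gr_2]\subset\kappa\gr_3$. But $\gr_3=\CC[\kappa][E,\gr_2]$, so $\gr_3=0$. Hence $\KK^{[2]}$ is stable under brackets with $\KK^{[1]}$, and all the assertions follow.
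\end{proof}

\subsection{The extended diagram}
Let $\Pi'$ be the family of lowest weights of the composition factors of $S/S^\circ$. A member is odd if it comes from $S_{1/2}$ and even otherwise. Let $A$ be the Gram matrix of $\Pi\sqcup\Pi'$.

\begin{prop}\label{diagram}
Each connected component of $A$ is either a component of $\Pi$, or is affine and contains exactly one member of $\Pi'$. The module $S$ is semisimple, $\rho$ has negative eigenvalues on $S/S^\circ$, and $\GG=\GG(A)$.
\end{prop}

\begin{proof}
The components of greatest height of the elements of $\KK$ span a subalgebra with the same graded dimension as $\KK$. It contains $\fl$, $\iota U$ and $\Lambda_1$, and hence $S^*$. Therefore
\begin{equation}\label{dimineq}
\dim\GG_{-j}\le\dim\KK_{-j}.
\end{equation}
The number $\dim\GG_{-j}$ is the rank of the degree $-j$ part of the map from the free Lie superalgebra on $S^*$ to $\bigoplus_p\Hom(S^{\otimes p},\fl)$. This map depends polynomially on the representation $S$, and $S$ degenerates to its semisimplification $S^{\mathrm{ss}}$. So the minimal algebra built from $S^{\mathrm{ss}}$ has bounded graded dimensions too.

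The latter algebra is generated by the Chevalley generators of $\fl$, the lowest weight vectors of $S^{\mathrm{ss}}$ and the dual vectors. These satisfy the contragredient relations for $A$, and no nonzero graded ideal meets $\h$ trivially. So this algebra is $\GG(A)$. Elements of principal degree $-N$ have degrees between $-N$ and $0$. Hence $\g(A)$ has finite growth, and Theorem \ref{KvdL} applies to each component.

The types $A(p,p)$ and $A(p,p)^{(1)}$ do not occur. Indeed, there are no odd vertices if $\g$ is a Lie algebra, and otherwise $\Pi$ is connected and not of type $A$. Since $\Pi$ is a basis of $\h^*$, each member of $\Pi'$ is a nonzero combination of the members of $\Pi$ in its own component. So the corank of a component equals its number of new vertices. By the facts recalled after Theorem \ref{KvdL}, this number is $0$ in finite type and $1$ in affine type.

A new vertex $\alpha_0$ satisfies $\alpha_0=-\sum a_i\alpha_i$, with $a_i>0$ for all old vertices of its component. Hence $\alpha_0(\rho)<0$. The composition factors of $S$ are thus pairwise non-isomorphic. As $\fl$ is reductive, $S=S^{\mathrm{ss}}$.
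\end{proof}

\section{Integrable hierarchies and affine Lie superalgebras}\label{Sec:main}

We first show that a new vertex exists.

\begin{prop}\label{exists}
We have $S\neq S^\circ$. If $\g$ is a Lie algebra, some $V_a$ has a nonzero component on which $\rho$ acts by a negative scalar.
\end{prop}

\begin{proof}
Let $\g$ be a Lie algebra. By Lemma \ref{noexact}, the $V_a$ lie in $\CC\oplus S$. By the same lemma and Proposition \ref{alternative}, they do not all lie in $\CC\oplus S^\circ$. Now apply Proposition \ref{diagram}.

Let $\g_{\bar1}\neq0$, and suppose that $S=S^\circ$. We claim that $\DD^{\mathrm{triv}}$ has no element of weight $\frac12$. Otherwise it contains an invariant $(\zeta|\psi)$ with $0\neq\zeta\in\g(\frac12)$, whose fluxes lie in $\PP$. Its Hamiltonian vector field is the derivative in $\psi$ in the direction $u=[\zeta,f]$. This derivation commutes with the flows on $\PP$. By \eqref{flow} and Lemma \ref{const} it kills $X$, so it commutes with the flows on $\FF$. Applied to $S^\circ_{1/2}$, it gives conserved densities $(\Ad_gu|s)$, $s\in\g(\frac12)$, which are not all zero. They have weight zero and $\rho$ acts on them by $\frac12$. This contradicts $S=S^\circ$.

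By the claim and Proposition \ref{zeromodes}(1), $\tint b_c=\tint\sigma_c$ for all odd $c$. So Proposition \ref{zeromodes}(2) applies. By \eqref{bilocal}, $\rho$ acts by $1$ on $\partial_H\tint\sigma_c\partial^{-1}\sigma_d$. Hence $(\rho-1)V_a$ is a conserved density for every even $a$.

Now set the odd variables to zero. This turns $\fa$ into a non-degenerate hierarchy on $\WW(\g_{\bar0},f)$. By the uniqueness of the $b_a$, that hierarchy has the same functions $V_a$. By the first paragraph, some $(\rho-1)V_a$ has a nonzero component on which $\rho$ is negative. This again contradicts $S=S^\circ$.
\end{proof}

\begin{thm}\label{main}
Let $\g$ and $f$ be as in Setup \ref{Setup}, and let $\fa$ be a non-degenerate hierarchy on $\WW(\g,f)$. Then there is a Drinfeld--Sokolov datum $(\GG,\Lambda)$ with the following properties.
\begin{enumerate}
\item The centralizer of $\Lambda$ in the even part of $\GG$ is abelian.
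\item The flow of every homogeneous $\tint H\in\fa$ is a Drinfeld--Sokolov flow.
\item If the element $C$ of Definition \ref{DSflow} lies in $\GG$, which is always so for $\fs\ne\mathrm{psl}(p|p)$, then $\tint H=\tint(\eta|C)$ in $\PP/\partial\PP$.
\end{enumerate}
\end{thm}

\begin{proof}
We use $\GG$, $\Lambda$, $L$ and $B$ from Section \ref{Sec:Lax}.

\smallskip
\emph{Step 1: $\Lambda$ lies in $\GG$.} This is clear for a Lie algebra, so let $\g_{\bar1}\ne0$. By Propositions \ref{diagram} and \ref{exists}, $A$ is connected and affine. Up to a factor, the only linear relation among its vertices has all coefficients positive.

Modulo $\GG$, the degree $-\frac12$ part of \eqref{ZC} says that $\partial+\ad J$ kills $B_{-1/2}$. So $B_{-1/2}\in\GG\otimes\PP$ by Lemma \ref{const}. The degree $-1$ part then gives
\[
(\partial+\ad J)B_{-1}\equiv[X,\Lambda_2]\pmod{\GG\otimes\PP}.
\]
Let $V$ be the $\fl$-module generated by the image $\bar\Lambda_2$ of $\Lambda_2$ in $\TT_{-1}/\GG_{-1}$. The congruence says that the components of $g\bar\Lambda_2$ are conserved densities of weight zero. So $V^*$ embeds in $\DD$. It is also a summand of the semisimple module $S_{1/2}\otimes S_{1/2}$.

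A nontrivial irreducible summand of $V^*$ would lie in $S_1$. Its lowest weight would be a vertex of degree one, equal to a sum of two vertices of degree $\frac12$ and some vertices of degree zero. That relation has coefficients of both signs, which is impossible.

So if $V\neq0$, then zero is a weight of $S_{1/2}\otimes S_{1/2}$. The resulting relation must involve every vertex. Hence the new vertex is odd, $\Pi$ has only one vertex of positive degree, and the center of $\fl$ is a line. Each simple ideal of $\g_{\bar0}$ contributes its component of $\rho$ to that center. So $\g_{\bar0}$ is simple, $\g=\mathrm{osp}(1|2p)$ and $\fl=\mathrm{gl}_p$. The equality $\dim\fl=\dim\g(1)=p(p+1)/2$ gives $p=1$. Then $A$ is of type $C(2)^{(2)}$, $\dim S_{1/2}=2$ and $\dim[S_{1/2}^*,S_{1/2}^*]=3$. This space contains every symmetric form on $S_{1/2}$, so it contains $\Lambda_2$. Thus $V=0$ in all cases.

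For $\zeta\in\g(\frac12)$ we have $\iota^\dagger\zeta=[f,\zeta]$. Hence $\iota[f,\zeta]=[\Lambda,\zeta]$ and $[\Lambda,\GG_{1/2}]=\iota U=[\Lambda,\g(\frac12)]$. The component of $\Lambda$ in $\g$ has the same brackets with $S^\circ$ as $f$, so it equals $f$. Finally, $\KK=\GG_{\le0}$ by \eqref{dimineq}.

\smallskip
\emph{Step 2: $\Lambda$ is semisimple.} Let $\GG'$ be an affine summand of $\GG$, a loop algebra of $\fs$. In Steps 2--4 we keep the letters $\Lambda$ and $L$ for their components in $\GG'$. By Proposition \ref{growth}, $\kappa\GG_{-j}\subset\kappa^2\GG_{1-j}$ for $j\ge1$. As $t$ has nonzero degree, $\im\kappa=\im\kappa^2$ on $\fs$. So the nilpotent part of $\Lambda$ is central in the reductive centralizer in $\fs_{\bar0}$ of its semisimple part. Hence it is zero.

The centralizer of $\Lambda$ in $\fs_{\bar0}$ is reductive and graded by a finite cyclic group. Its component of degree zero vanishes, because $\ad f$ is injective on $\fl$. An automorphism of finite order of a nonzero semisimple Lie algebra has nonzero fixed points. So the centralizer is abelian.

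\smallskip
\emph{Step 3: the constant term of $B$.} Let $C\in\TT_{-n}$ be this term. By \eqref{ZC}, $[\Lambda,C]=0$. Modulo $\GG$, the nonzero component of $B$ of greatest degree is killed by $\partial+\ad J$, so it is constant. Hence $B-C\in\GG\otimes\PP$. The linear part of \eqref{ZC} now gives $[C,E]\subset\GG_{\le0}$, and the definition of $B$ gives $[C,S]\subset\GG_{\le0}$. So $\ad C$ is a derivation of $\widehat\GG$.

The image of $[C,\fr]$ in $\GG'$ is an ideal whose degrees are bounded below, so it is zero. The other summands of $\GG$ are perfect. Therefore $C$ induces a derivation of $\GG'$ which kills $\Lambda$. It acts on the centroid $\CC[t^{\pm1}]$ by a derivation, and it kills the traces of the powers of $\ad\Lambda$ on $\GG'_{\bar0}$. By Step 2, one of these traces is a nonzero multiple of a nontrivial power of $t$. So $C$ commutes with $t$, and it belongs to the loop algebra of $\mathrm{Der}\,\fs$.

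\smallskip
\emph{Step 4: the flows.} Take $Y$ and $\eta$ as in \eqref{dress}, and put $e^{\ad Y}(\partial_H+B)=\partial_H+\widetilde B$. Then $\widetilde B=C+\sum_{j>-n}\widetilde B_j$, where $\widetilde B_j\in\GG'_j\otimes\PP$ has weight $n+j>0$, and
\[
\partial_H\eta=\partial\widetilde B+[\Lambda+\eta,\widetilde B].
\]
Looking at the lowest degree, we see that $\widetilde B-C$ has no component in $\im\ad\Lambda$. Let $-n<j\le0$, and assume that $\widetilde B_i=0$ for $-n<i<j$. In degree $j$ the equation reads $\partial\widetilde B_j=[C,\eta_{n+j}]$. Both sides vanish by the normalization of $\eta$. By induction, $\widetilde B_{\le0}=C$ and $[C,\eta_i]=0$ for $i\le n$. Since $B$ has no components of positive degree,
\[
B=R_{\le0},\qquad\text{where } R=e^{-\ad Y}C .
\]

\smallskip
\emph{Step 5: every summand is affine.} For simple $\g$ this follows from Proposition \ref{exists}. For a semisimple Lie algebra, let $\g''$ be the sum of the summands of $\GG$ of finite type, and write $J=J'+J''$ accordingly. By Step 4, $\delta H/\delta J'$ depends only on $J'$. Hence $\tint H=\tint H|_{J''=0}+\tint H|_{J'=0}$. If $\g''\ne0$, the second terms form a non-degenerate hierarchy on the W-algebra of $\g''$. Its conserved densities are conserved by $\fa$. Proposition \ref{exists} then gives a member of $\Pi'$ attached to $\g''$, which is a contradiction. This proves that $(\GG,\Lambda)$ is a Drinfeld--Sokolov datum which satisfies (1) and (2).

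\smallskip
\emph{Step 6: the Hamiltonians.} Let $C\in\GG$. Varying \eqref{dress} gives $\delta\eta=e^{\ad Y}\delta L+[\theta,\partial+\Lambda+\eta]$ with $\theta$ of positive degree. As $[C,\eta_i]=0$ for $i\le n$, we get $\delta\tint(\eta|C)=\tint(R|\delta L)$. For the same reason, $[L,R]$ has only components of positive degree. So $R_0=X$ and $\iota\partial_H\psi=[R_{1/2},\Lambda]$. For $\delta\psi=[\zeta,f]$ this gives
\[
(R_{1/2}|\iota\delta\psi)=-([R_{1/2},\Lambda]|\zeta)=-(\partial_H\psi|\zeta)=(Z_{1/2}|\delta\psi).
\]
Thus $\tint(\eta|C)$ and $\tint H$ have the same variational derivatives, which proves (3).
\end{proof}

\begin{rem}\label{converse}
The hierarchies of \cite{DS}, and those of \cite{DKV} for distinguished $f$ and semisimple $\Lambda$, are non-degenerate. Indeed, let $\deg t=-N<0$ and take $C=t^j\Lambda$, which has spin $m=1+jN$. The first formula in \eqref{lengthone} reads $[y,C]=\kappa^mA_my$. So $A_m$ is the restriction of $(t\kappa^{-N})^j$ to $\fl\subset\im\kappa$, which is invertible and diagonalizable.

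Some assumption on the dispersion is needed in Theorem \ref{main}. The KdV Hamiltonians of the energy momentum field commute in every $\WW(\g,f)$, and their dispersion matrices have rank at most one for spins $m\ge3$.
\end{rem}

\begin{cor}\label{principal}
Let $\g$ be a simple Lie algebra and let $f$ be principal. The flows of any non-degenerate hierarchy on $\WW(\g,f)$ belong to the hierarchy attached in \cite{DS} to an affine diagram and a vertex whose removal leaves the diagram of $\g$. Each of these hierarchies is non-degenerate.
\end{cor}

\begin{proof}
Here $\fl=\h$ and the grading of $\GG$ is principal. After rescaling, $\Lambda$ is the sum of the negative Chevalley generators. So \eqref{Lax} is the modified Lax operator of \cite{DS}. Apply Theorem \ref{main} and Remark \ref{converse}.
\end{proof}

Up to diagram automorphisms of $\g$, the possibilities are as follows.
\[
\begin{array}{l|l}
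\g&\text{affine diagrams}\\ \hline
A_1&A_1^{(1)},\ A_2^{(2)}\ (\text{either vertex})\\
A_2&A_2^{(1)},\ G_2^{(1)},\ D_4^{(3)}\\
A_3&A_3^{(1)},\ B_3^{(1)},\ A_5^{(2)}\\
A_n,\ n\ge4&A_n^{(1)};\ \text{also }E_7^{(1)}\text{ if }n=7\text{ and }E_8^{(1)}\text{ if }n=8\\
B_2&C_2^{(1)},\ D_3^{(2)},\ A_4^{(2)}\ (\text{either end})\\
B_n,\ n\ge3&B_n^{(1)},\ D_{n+1}^{(2)},\ A_{2n}^{(2)};\ \text{also }F_4^{(1)}\text{ if }n=4\\
C_n,\ n\ge3&C_n^{(1)},\ A_{2n-1}^{(2)},\ A_{2n}^{(2)};\ \text{also }E_6^{(2)}\text{ if }n=4\\
D_n,\ n\ge4&D_n^{(1)},\ B_n^{(1)},\ A_{2n-1}^{(2)};\ \text{also }E_8^{(1)}\text{ if }n=8\\
E_n&E_n^{(1)}\\
F_4&F_4^{(1)},\ E_6^{(2)}\\
G_2&G_2^{(1)},\ D_4^{(3)}
\end{array}
\]
The first row gives the KdV, Sawada--Kotera and Kaup--Kupershmidt hierarchies, in agreement with \cite{SW}. For $\mathrm{sl}_p$ with $p\notin\{2,3,4,8,9\}$, every non-degenerate hierarchy consists of Gelfand--Dickey flows.

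\begin{cor}\label{typeE}
Let $\g$ be of type $E_6$, $E_7$ or $E_8$, let $f$ be distinguished, and let $d$ be the largest eigenvalue of $\ad\rho$. Then $\WW(\g,f)$ has a non-degenerate hierarchy if and only if $f+s$ is regular semisimple for some $s\in\g(d)$.
\end{cor}

\begin{proof}
The only affine extension is $\g[t^{\pm1}]$, and $\Lambda=f+ts$ with $s\in\g(d)$. Apply Theorem \ref{main} in one direction, and \cite{DKV} with Remark \ref{converse} in the other.
\end{proof}

\begin{ex}
Let $\g=\mathrm{osp}(1|2)$, with odd simple root $\alpha$, so that $\WW$ is the Neveu--Schwarz PVA. There are three affine extensions. The new vertex is $-2\alpha$ and even, or $-\alpha$ and odd, or $-\alpha$ and even. Their types are $B(0,1)^{(1)}$, $C(2)^{(2)}$ and $A(0,2)^{(4)}$. The first gives the super KdV hierarchy computed in \cite{S}. The second is the algebra used in \cite{IK} for the supersymmetric KdV hierarchy. By Theorem \ref{main}, every non-degenerate hierarchy on $\WW$ comes from one of these three.
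\end{ex}

\begin{ex}\label{exceptional}
Let $\g$ be $F(4)$ or $G(3)$, and let $f$ be distinguished. The only affine diagrams which contain a diagram of $\g$ are untwisted, so $\GG=\g[t^{\pm1}]$. Let $\deg t=-N<0$. Then $t\g$ lies in negative degrees. Since $\ad\rho$ has an eigenvalue at least $2$ on the ideal $\mathrm{so}_7$ or $G_2$ of $\g_{\bar0}$, we have $N>2$. On the ideal $\mathrm{sl}_2$ its eigenvalues are $0$ and $\pm1$. So the component of $\Lambda$ in $\mathrm{sl}_2[t^{\pm1}]$ is that of $f$, which is nonzero and nilpotent. Hence $\Lambda$ cannot be semisimple, and $\WW(\g,f)$ has no non-degenerate hierarchy.
\end{ex}

\end{document}
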